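\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Limits on perfect fluid dark matter from stellar precession and black hole shadows at every spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating black holes (BHs) in perfect fluid dark matter (PFDM). The shadow of Sgr A* has been used to limit the PFDM parameter $k$ to $0.05$--$0.06$ of the mass. We prove a two-sided estimate, with explicit remainder, for the pericentre advance of weak-field bound orbits of any inclination. PFDM adds $\pi k/[\mu(1+\sqrt{1-e^2})]$ per orbit, where $e$ is the eccentricity and $\mu$ is the mass that the orbit measures. The published precession of the star S2 then gives $-4.3\times10^{-4}\le k/\mu\le1.4\times10^{-4}$ at $1\sigma$, for every spin and without assuming that $k$ is small. The upper limit is over 350 times below the shadow limit, and over 100 times below it when the expected stellar cusp is allowed for. The shadow of Sgr A* is thereby confined between Kerr shadows to $0.17\%$ in mass. Earlier shadow limits identify $\mu$ with the metric parameter $M$. Correcting this reverses the effect of $k$ on the shadow size and gives $-0.045\le k/\mu\le0.074$ for M87*. Finally, among halos no steeper than $r^{-3}$ with the same first-order precession, PFDM changes the inner mass function the most.
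\end{abstract}

\maketitle

\section{Introduction}
The Event Horizon Telescope (EHT) images of M87* and Sgr A* \cite{EHTM87,EHTSgr} test the Kerr geometry at the photon orbits, and so probe the matter around these black holes (BHs). A widely used model of such matter is perfect fluid dark matter (PFDM), which adds a logarithm of amplitude $k$ to the mass function \cite{LiYang,Xu,Hou}. Anjum, Afrin and Ghosh \cite{AAG} computed the shadows of rotating PFDM BHs. At $1\sigma$ they found $k<0.0792M$ for M87*, and upper limits from $0.0507M$ to $0.0611M$, depending on inclination, for Sgr A*. Other shadow studies of this metric include Refs.~\cite{Vagnozzi,Huang,Nashed}. Wang, Gao and Yue \cite{Wang} recently used the precession of the star S2 in the nonrotating metric and reported the weaker limit $k<0.18M$.

These results leave two questions open. The first is how strongly PFDM affects stellar orbits. A logarithmic term in the force law produces precession already in Newtonian mechanics \cite{MT}, as one sees from first-order perturbation theory \cite{AM}, and precession is an established probe of extended mass at the Galactic Centre \cite{Rubilar,Lacroix,G24}. The expansion in Ref.~\cite{Wang} contains no $k$-dependent term of Newtonian order.

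The second is which mass enters the comparison with the EHT. The distinction between the shadow mass and the dynamical mass is known for other halos \cite{GV,Sadeghi}, and Gomez \cite{Gomez} has compared halo effects on the shadow with the mass allowed inside the orbit of S2. Zahid et al.\ \cite{Zahid} pointed out that the PFDM mass function has no limit at infinity, and that calibrating it would require modelling orbits in this geometry.

We answer both questions analytically. Our main result is a nonperturbative estimate of the precession in the rotating metric. It covers all spins and orbital inclinations, and it excludes large values of $k$ as well as small ones. For Sgr A* it improves the limits of Refs.~\cite{AAG,Wang} by more than two orders of magnitude. We also prove a sharp comparison that extends the conclusion from PFDM to a whole class of halos.

The paper is arranged as follows. Section~\ref{sec:eom} gives the geodesic equations and defines the dynamical mass. Section~\ref{sec:prec} treats the precession and Section~\ref{sec:shadow} the shadow. Section~\ref{sec:data} applies both to the observations, and Section~\ref{sec:end} concludes.

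Throughout, $G=c=1$ and $u_+=\max(u,0)$, except that $r_+$ denotes the event horizon.

\section{Equations of motion and dynamical mass in rotating PFDM spacetime}\label{sec:eom}
The Kerr-like metric with a twice continuously differentiable mass function $m(r)$ is \cite{GG}
\begin{align}
ds^2={}&-\Big(1-\frac{2mr}{\Sigma}\Big)dt^2-\frac{4amr}{\Sigma}\sin^2\theta\,dt\,d\phi\nonumber\\
&+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
&+\Big(r^2+a^2+\frac{2a^2mr}{\Sigma}\sin^2\theta\Big)\sin^2\theta\,d\phi^2,\label{metric}
\end{align}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2mr$. The rotating PFDM BH has \cite{Xu,Hou}
\begin{equation}
m(r)=M-\frac k2\ln\frac r{|k|}.\label{mass}
\end{equation}
Reference~\cite{AAG} takes $k\ge0$. With the usual sign in Einstein's equations, the density of the static solution is $m'/4\pi r^2=-k/8\pi r^3$, so we treat both signs.

The event horizon $r_+$ is the largest zero of $\Delta$. Put $M_1=m(r_+)$. For the mass function (\ref{mass}), the conditions $\Delta(r_+)=0$ and $\Delta'(r_+)\ge0$ give
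\begin{equation}
|a|\le M_1,\qquad M_1-k/2\le r_+\le2M_1.\label{hor}
\end{equation}

A timelike geodesic has specific energy $E$, axial angular momentum $L$ and Carter constant $Q$ \cite{Carter}. Define
\begin{gather*}
K=Q+(L-aE)^2,\qquad\beta=a^2(1-E^2),\\
J^2=L^2+Q+\beta.
\end{gather*}
The radial potential is $[E(r^2+a^2)-aL]^2-\Delta(r^2+K)$. With $z=\cos\theta$, and with dots for derivatives in Mino time \cite{Mino}, the equations of motion are
\begin{align}
\dot r^2&=(E^2-1)r^4+2mr(r^2+K)-J^2r^2-a^2Q,\label{rad}\\
\dot z^2&=Q-J^2z^2+\beta z^4.\label{pol}
\end{align}
By a \emph{bound orbit} we mean a geodesic with $0<E<1$ that oscillates between two simple zeros of Eq.~(\ref{rad}),
\[
r_{\rm per}=\frac p{1+e},\qquad r_{\rm apo}=\frac p{1-e},\qquad0<e<1.
\]
Such an orbit has $\beta\ge0$. The polar equation, written as $\dot\theta^2=Q-\cos^2\theta\,(\beta+L^2/\sin^2\theta)$, then gives $Q\ge0$, and so $K\ge0$.

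We define the \emph{dynamical mass} of the orbit by
\begin{equation}
\mu=\frac{m(r_{\rm per})/r_{\rm per}-m(r_{\rm apo})/r_{\rm apo}}{1/r_{\rm per}-1/r_{\rm apo}}.\label{mu}
\end{equation}
In the Newtonian limit the apsidal speeds obey $v_{\rm per}^2-v_{\rm apo}^2=2\mu(1/r_{\rm per}-1/r_{\rm apo})$ for every $m(r)$. Thus $\mu$ is the mass inferred from the motion of the star. We assume $\mu>0$. Then $J>0$, since $J=0$ would force $a=K=0$ and hence $\mu=0$.

For PFDM, Eq.~(\ref{mu}) gives
\begin{gather}
m(r)=\mu+\frac k2\ln\frac{r_0}r,\qquad r_0=p\exp(-\ell),\label{run}\\
\ell=\frac{(1+e)\ln(1+e)-(1-e)\ln(1-e)}{2e}.\nonumber
\end{gather}
Hence $M-\mu=(k/2)\ln(r_0/|k|)$. For S2, where $r_0\simeq2350\mu$, this difference is $0.27\mu$ at $k=0.05\mu$. We write
\[
\kappa=k/\mu,\qquad s=\sqrt{1-e^2},
\]
and assume that the horizon lies well inside the orbit, in the sense that $r_+\le r_0$.

\section{Precession of stellar orbits}\label{sec:prec}
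Set $x=p/r=1+e\cos\nu$, $x_1=1-e$ and $x_2=1+e$, and let $\langle\cdot\rangle$ be the mean over $\nu\in[0,\pi]$. Define $W(x)=x\,m(p/x)/\mu$. By Eq.~(\ref{mu}), $W-x$ takes the same value $W_0$ at $x_1$ and $x_2$. Therefore
\begin{equation}
W=W_0+x+V,\qquad V=(x-x_1)(x-x_2)D(x),\label{split}
\end{equation}
with $D$ continuous. For Kerr, $W_0$ and $D$ vanish.

The function $2eD(x)$ is the mean of $W'$ on $[x,x_2]$ minus its mean on $[x_1,x]$. So $D$ has the sign of $W''$ whenever that sign is constant, and
\begin{equation}
d\equiv\max_{[x_1,x_2]}|D|\le\frac1{2e}\int_{x_1}^{x_2}|W''|\,dx.\label{d}
\end{equation}
Here $W'=\mathcal M/\mu$, where $\mathcal M=m-rm'$ is the active mass: the Newtonian attraction is $\mathcal M/r^2$.

Since $D=-V/(e^2\sin^2\nu)$, two integrations by parts, whose boundary terms vanish, give
\begin{equation}
A\equiv2\pi\langle D\rangle=2\int_0^\pi W''\sin^2\nu\,d\nu.\label{A}
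\end{equation}
This has the form of the first-order Newtonian precession integral \cite{AM}. We also put $\bar A=2\pi\langle|D|\rangle$. For PFDM, $W=x+\frac\kappa2x(\ln x-\ell)$ and $W''=\kappa/2x$, so that
\begin{equation}
A=\frac{\pi\kappa}{1+s},\qquad\bar A=|A|,\qquad W_0=-\frac{n\kappa}2,\label{APFDM}
\end{equation}
where $n=(1-e^2)\operatorname{artanh}(e)/e$ lies in $(0,1)$.

\subsection{Exact pericentre advance}
Introduce
\begin{gather*}
\epsilon=\frac\mu p,\qquad\alpha=\frac{|a|}{\sqrt{\mu p}},\qquad j=\frac{\mu p}{J^2},\qquad\sigma=\frac K{J^2},\\
\tau=\frac{a^2Q}{J^2p^2},\qquad C=\frac{(1-E^2)p^2}{J^2},\qquad b(x)=j+\epsilon\sigma x^2.
\end{gather*}
Equation~(\ref{rad}) becomes
\begin{equation}
\dot x^2/J^2=-C+2bW-x^2-\tau x^4.\label{P}
\end{equation}
Insert Eq.~(\ref{split}). The terms without $V$ form a polynomial that vanishes at $x_1$ and $x_2$. Dividing it by $(x-x_1)(x_2-x)$, we obtain
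\begin{align}
\dot x^2&=J^2(x-x_1)(x_2-x)(1-y),\nonumber\\
y&=2bD+y_0,\label{y}\\
y_0&=2\epsilon\sigma(2+x+W_0)-\tau(x^2+2x+3+e^2).\nonumber
\end{align}
The linear term of the remainder must vanish, which gives
\begin{equation}
j=1-\epsilon\sigma(3+e^2+2W_0)+2\tau(1+e^2).\label{j}
\end{equation}
On a bound orbit $y<1$, and the radial Mino period is $(2\pi/J)\langle(1-y)^{-1/2}\rangle$.

In Eq.~(\ref{pol}) put $z=z_0\sin\chi$, where $z_0\in[0,1]$ is the turning point. Then $\dot\chi^2=J^2-\beta z_0^2(1+\sin^2\chi)$, which also defines $\chi$ for equatorial orbits. The mean rate of $\chi$ is therefore $\vartheta J$, with
\begin{equation}
1-2\beta/J^2\le\vartheta^2\le1.\label{theta}
\end{equation}
The mean advance of the pericentre from the ascending node, per radial cycle, is exactly
\begin{equation}
\Delta\omega=2\pi\vartheta\,\langle(1-y)^{-1/2}\rangle-2\pi.\label{exact}
\end{equation}

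\subsection{An estimate uniform in spin and inclination}
We now assume only that
\begin{equation}
\epsilon\le1/5000,\qquad\alpha\le0.06,\qquad|W_0|\le1/2.\label{hyp}
\end{equation}

Since $0\le Q\le J^2$, we have $0\le\tau\le\alpha^2\epsilon$. Since $\sigma\ge0$, Eq.~(\ref{j}) gives $j\le1+4\alpha^2\epsilon$. Hence $|a|/J=\alpha\sqrt j\le1.00001\alpha$. The identity
\[
\sigma-1=[a^2(2E^2-1)-2aEL]/J^2
\]
and $|L|\le J$ then give
\begin{equation}
|\sigma-1|\le2.07\alpha<1/8.\label{sigma}
\end{equation}
Returning to Eq.~(\ref{j}), we find $j\ge1-5.7\epsilon$. On the orbit, therefore,
\begin{equation}
|b-1|\le6\epsilon,\qquad0\le y_0\le10.2\epsilon.\label{b}
\end{equation}
Equation~(\ref{P}) at $x_1$ gives $C\le2b(x_1)(x_1+W_0)\le3.01$. As $\beta/J^2=\alpha^2\epsilon C$, Eq.~(\ref{theta}) yields
\begin{equation}
0\le1-\vartheta\le3.1\alpha^2\epsilon.\label{th2}
\end{equation}

Let $N(y)=(1-y)^{-1/2}-1-y/2$. By Taylor's theorem,
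\[
0\le N(y)\le\tfrac38y^2(1-y_+)^{-5/2}.
\]
Equation~(\ref{exact}) can be written as
\[
\Delta\omega=\pi\langle y\rangle-(1-\vartheta)(2\pi+\pi\langle y\rangle)+2\pi\vartheta\langle N\rangle.
\]
We have $\langle y_0\rangle=2\epsilon\sigma(3+W_0)-\tau(6+3e^2/2)$, so Eqs.~(\ref{sigma})--(\ref{th2}) imply
\begin{gather*}
|2\pi\langle bD\rangle-A|\le6\epsilon\bar A,\\
|\pi\langle y_0\rangle-6\pi\epsilon|\le\pi\epsilon\,(12.42\alpha+7.5\alpha^2+2.25|W_0|),\\
(1-\vartheta)\,|2\pi+\pi\langle y\rangle|\le6.21\pi\epsilon\alpha^2+0.012\epsilon\bar A.
\end{gather*}
If also $D\le1/200$ on the orbit, then $y\le0.0121$ and $2\pi\langle N\rangle\le2.43\langle y^2\rangle$. Moreover,
\[
\langle y^2\rangle\le8\langle b^2D^2\rangle+2\langle y_0^2\rangle\le\frac{8.02\,d\bar A}{2\pi}+209\epsilon^2.
\]
Adding these estimates proves the following.

\medskip\noindent\textbf{Result 1.} \emph{For any mass function and any bound orbit satisfying (\ref{hyp}),}
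\begin{gather}
\Delta\omega=6\pi\epsilon+A+\mathcal E_1+\mathcal E_2,\label{main}\\
|\mathcal E_1|\le13.5\pi\epsilon\alpha+8\epsilon(\bar A+|W_0|),\qquad\mathcal E_2\ge0.\nonumber
\end{gather}
\emph{If $D\le1/200$ on the orbit, and in particular if $W''\le0$, then $\mathcal E_2\le3.2\,d\bar A+510\epsilon^2$.}
\medskip

The PFDM term $A=\pi\kappa/(1+s)$ carries no factor of $\epsilon$. A wide orbit is therefore sensitive to $\kappa$ of order $\epsilon$. In Eq.~(4.9) of Ref.~\cite{Wang} the leading PFDM term is instead of order $\epsilon\kappa$, which explains the much weaker limit found there. As an independent check, a nearly circular Newtonian orbit in the force $\mathcal M/r^2$ advances by
\[
2\pi(1+r\mathcal M'/\mathcal M)^{-1/2}-2\pi\simeq\pi k/2\mathcal M,
\]
in agreement with Eq.~(\ref{APFDM}) as $e\to0$.

\subsection{The orbit of S2 in PFDM}
The star S2 has $e=0.8846$ and $p/\mu\simeq5330$ \cite{G20}. We allow the wider ranges
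\begin{equation}
0.88\le e\le0.89,\qquad5200\le p/\mu\le5400.\label{S2}
\end{equation}
On these ranges $0.812\le\ell\le0.819$, $2290\le r_0/\mu\le2400$ and $6\epsilon(1+s)\le1.702\times10^{-3}$. Equation~(\ref{d}) gives $d\le0.8|\kappa|$, and Eq.~(\ref{APFDM}) gives $8(\bar A+|W_0|)\le10.6|A|$.

Write $f=\Delta\omega/6\pi\epsilon$, and suppose that $f\ge0$. For each sign of $k$ we first show that (\ref{hyp}) holds automatically.

\paragraph*{Case $k>0$:}
Since $C>0$, Eq.~(\ref{P}) at $x_1$ requires $W(x_1)>0$. Thus
\[
\kappa<\frac2{\ell-\ln(1-e)}<0.7.
\]
If $r_+\ge\mu$, Eq.~(\ref{run}) gives $M_1\le\mu(1+3.9\kappa)$. If $r_+<\mu$, Eq.~(\ref{hor}) gives $M_1\le\mu(1+\kappa/2)$. In either case
\begin{equation}
|a|\le M_1\le\mu(1+3.9\kappa).\label{M1}
\end{equation}
Hence $\alpha<0.052$ and $|W_0|<0.35$, so (\ref{hyp}) holds. Also $2.25\alpha\le0.032+0.122\kappa$. Using $\mathcal E_2\ge0$ in Eq.~(\ref{main}), we obtain
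\[
(1-10.6\epsilon)\kappa\le1.702\times10^{-3}(f-0.968+0.122\kappa).
\]
Thus $\kappa\le1.71\times10^{-3}(f-0.968)$.

\paragraph*{Case $k<0$:}
Now $r_+\le r_0$ gives $0<M_1\le\mu$. By Eq.~(\ref{hor}), $|a|\le\mu$ and $r_+\le2\mu$. Positivity of $M_1$ then requires $|\kappa|<2/\ln(r_0/2\mu)<0.29$. Again (\ref{hyp}) holds, and $W''<0$. Since $2.25\alpha+510\epsilon/6\pi<0.037$, Result 1 gives
\[
(1-10.6\epsilon-2.56|\kappa|)\,|\kappa|\le1.702\times10^{-3}(1.037-f).
\]
The bracket on the left exceeds $0.25$, so $|\kappa|<0.0071$. With this value the bracket exceeds $0.979$. We have proved the following.

\medskip\noindent\textbf{Result 2.} \emph{Consider a rotating PFDM BH of any spin with $r_+\le r_0$. If a bound orbit of any inclination satisfies (\ref{S2}) and has $f\ge0$, then}
\begin{equation}
-(1.037-f)_+\le\frac{k/\mu}{1.74\times10^{-3}}\le(f-0.968)_+.\label{bound}
\end{equation}

\subsection{Other halos}
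For a general mass function define the active density $\varrho=\mathcal M'/4\pi r^2$. It equals $\rho+p_r+2p_\theta$ in the static solution. We call a halo \emph{no steeper than $r^{-3}$} if, for $r_+<r\le r_{\rm apo}$, $\varrho$ has one sign and $r^3|\varrho|$ is nondecreasing. Cores, cusps and spikes of logarithmic slope at most 3 all have this property.

Put $\varphi(x)=2xW''=-8\pi r^3\varrho/\mu$, which equals $\kappa$ for PFDM. Let $\kappa_A=(1+s)A/\pi$ be the value of $\kappa$ that would produce the same $A$. Both $A$ and $V$ are linear in $\varphi$, so we may take $\varphi\ge0$. Then $\varphi$ is nonincreasing in $x$.

By Eq.~(\ref{A}), $\kappa_A$ is the mean of $\varphi(t)$ on $[x_1,x_2]$ with weight $\sqrt{(t-x_1)(x_2-t)}/t$. In particular, $\varphi(t)\le\kappa_A$ for $t\ge x_2$. Since $V(x_1)=V(x_2)=0$, for $x\ge x_2$ we have
\begin{align*}
V(x)={}&\frac{x-x_2}{4e}\int_{x_1}^{x_2}\frac{t-x_1}t\,\varphi(t)\,dt\\
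&+\int_{x_2}^x\frac{x-t}{2t}\,\varphi(t)\,dt.
\end{align*}
Both terms are nonnegative, and the second does not decrease when $\varphi$ is replaced by $\kappa_A$. The first is proportional to the weighted mean of $\varphi\psi$, where $\psi=\sqrt{(t-x_1)/(x_2-t)}$ is increasing. By Chebyshev's integral inequality, this mean is at most $\kappa_A$ times the mean of $\psi$. Hence $V(x)$ lies between $0$ and its PFDM value $\frac12\kappa_A[x(\ln x-\ell)+n]$. Multiplying by $\mu/x$ proves the following.

\medskip\noindent\textbf{Result 3.} \emph{For a halo no steeper than $r^{-3}$ and for $r_+<r\le r_{\rm per}$,}
\begin{equation}
\big|m(r)-\mu-\epsilon W_0r\big|\le\frac{|\kappa_A|\mu}2\Big(\ln\frac{r_0}r+\frac{nr}p\Big),\label{halo}
\end{equation}
\emph{where $r_0=p\exp(-\ell)$. Equality holds for PFDM.}
\medskip

The term $\epsilon W_0r$ corresponds to a constant offset in the potential $m/r$.

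\section{Shadows at fixed dynamical mass}\label{sec:shadow}
We return to PFDM. A photon with impact parameters $\xi$ and $\eta$ has the radial potential
\[
(r^2+a^2-a\xi)^2-\Delta[\eta+(\xi-a)^2].
\]
A distant observer at inclination $\theta_o$ sees it at \cite{Bardeen}
\[
X=-\xi\csc\theta_o,\qquad Y^2=\eta+a^2\cos^2\theta_o-\xi^2\cot^2\theta_o.
\]
We use the shifted position $Z=(Z_1,Z_2)=(X+a\sin\theta_o,Y)$, for which $|Z|^2=\eta+(\xi-a)^2$. The shadow $S$ consists of the rays with no turning point outside the horizon. Equivalently, $Z\in S$ when
\begin{equation}
\sqrt\Delta\,|Z|-aZ_1\sin\theta_o<r^2+a^2\cos^2\theta_o\label{capture}
\end{equation}
for all $r>r_+$.

Let $S_K(M',a')$ be the corresponding set for a Kerr BH at the same inclination. Its boundary comes from spherical photon orbits, which have $r\le4M'$ \cite{Bardeen}. For Kerr it is therefore enough to impose (\ref{capture}) for $r\le4M'$.

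\paragraph*{Case $k\ge0$:}
Outside the horizon $m\le M_1$, so $\Delta$ is at least the Kerr function for $(M_1,a)$. That function vanishes at $r_+$, so its outer zero is not below $r_+$. Hence $S\subseteq S_K(M_1,a)$.

For an inner bound, put
\[
q=1+\frac k{r_+},\qquad M_2=\frac{M_1+k/2}{q^{3/2}},\qquad\tilde r=\frac r{\sqrt q}.
\]
The convex function $m$ lies above its tangent at $r_+$. Therefore
\[
\Delta(r)\le q^2\Delta_2(\tilde r),\qquad\Delta_2=\tilde r^2-2M_2\tilde r+a^2/q^2,
\]
and the two sides agree to first order at $r_+$. It follows that $r_+/\sqrt q$ is the outer horizon of a Kerr BH with parameters $(M_2,a/q)$. For $Z\in S_K(M_2,a/q)$ and $r>r_+$, the left side of (\ref{capture}) is less than
\[
q\Big(\tilde r^2+\frac{a^2}{q^2}\cos^2\theta_o\Big)\le r^2+a^2\cos^2\theta_o.
\]
Thus
\begin{equation}
S_K(M_2,a/q)\subseteq S\subseteq S_K(M_1,a).\label{plus}
\end{equation}

To relate $M_2$ to $\mu$, write $r_+=\zeta M_2\sqrt q$ with $1\le\zeta\le2$. Then $r_+\ge\zeta M_2$, so $\sqrt q\le1+k/(2\zeta M_2)$ and $r_+\le\zeta M_2+k/2$. Equation~(\ref{run}) at the horizon reads
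\[
\mu=\frac{r_++k}\zeta-\frac k2\Big(1+\ln\frac{r_0}{r_+}\Big).
\]
Inserting the bound on $r_+$, and using $1-3/\zeta-\ln\zeta\ge-2$ on $[1,2]$, we find
\begin{equation}
M_2-\mu\ge\frac k2\Big(\ln\frac{r_0}{M_2+k/2}-2\Big).\label{M2}
\end{equation}

\paragraph*{Case $k<0$:}
Here $m\ge M_1$ outside the horizon. By Eq.~(\ref{hor}), $r_+\ge M_1$, so $r_+$ is the outer horizon of the Kerr BH $(M_1,a)$. Hence $S_K(M_1,a)\subseteq S$.

Let $M_3$ be any mass with $4M_3\ge r_+$ and $m(4M_3)\le M_3$. Since $m$ is increasing, $|a|\le M_1\le M_3$, and the horizon of the Kerr BH $(M_3,a)$ is not below $r_+$. Between that horizon and $4M_3$, $\Delta$ is at least the corresponding Kerr function. Thus
\begin{equation}
S_K(M_1,a)\subseteq S\subseteq S_K(M_3,a).\label{minus}
\end{equation}

When $k>0$ and $r_0>8(\mu+k/2)$, Eq.~(\ref{M2}) forces $M_2>\mu$. At fixed measured mass, a positive $k$ therefore \emph{enlarges} the shadow. The shrinking found in Ref.~\cite{AAG} occurs at fixed $M$. For example, at $a=0$ the radius is $3\sqrt3\,[\mu+\frac k2\ln(r_0/3\mu)]$ to first order in $k$.

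\section{Constraining dark matter with EHT and GRAVITY results}\label{sec:data}
As in Ref.~\cite{AAG}, we measure the shadow by its areal radius $R_a$, but we normalise it by the dynamical mass:
\[
\delta=\frac{R_a}{3\sqrt3\,\mu}-1.
\]
For a Kerr BH of mass $M'$, at any spin and inclination,
\begin{equation}
0.925\le R_a/(3\sqrt3M')\le1.\label{kerr}
\end{equation}
This range is a published numerical result \cite{JP,AVG}, and we use it only for M87*. Below, a $1\sigma$ or $2\sigma$ limit is the image of the corresponding measured interval under our inequalities.

\paragraph*{Constraints from M87* results --}
The EHT finds $\delta=-0.01\pm0.17$ relative to the stellar-dynamical mass, whose angular gravitational radius is $3.62$ microarcseconds \cite{EHTM87,Kocher}. That mass comes from stellar kinematics resolved on scales of about $0.1''$ and larger \cite{Gebhardt}. We model it as the active mass $\mu=\mathcal M(\bar r)$ at some radius $\bar r\ge0.1''$ where $m(\bar r)\ge0$. Equation~(\ref{run}) then holds with $r_0=\bar r\exp(-1)\ge10^4\mu$ and $\kappa\le2$.

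For $k\ge0$, Eqs.~(\ref{plus}) and (\ref{kerr}) give $M_2/\mu\le B\equiv(1+\delta_{\max})/0.925$. Equation~(\ref{M2}) then gives
\[
\kappa\le\frac{2(B-1)}{\ln[10^4/(B+\kappa/2)]-2}.
\]
At $1\sigma$, $B<1.2541$. Inserting $\kappa\le2$ on the right gives $\kappa<0.08$, and inserting this gives $\kappa<0.074$. At $2\sigma$, $B<1.4379$, and the same two steps give $0.14$ and $0.13$.

For $k<0$, take $M_3=(1+\delta_{\min})\mu$, so that $4M_3>2\mu\ge r_+$. If $m(4M_3)<M_3$, then Eq.~(\ref{minus}) with a slightly smaller mass gives $\delta<\delta_{\min}$. Hence
\[
|\kappa|\le\frac{2|\delta_{\min}|}{\ln(r_0/4M_3)},
\]
which is below $0.045$ at $1\sigma$ and below $0.085$ at $2\sigma$. All these limits hold for every spin and inclination, and they tighten if $\bar r$ is larger.

\paragraph*{Constraints from Sgr A* results --}
From S2 alone, the GRAVITY Collaboration measures the precession to be $f_{\rm SP}=0.918\pm0.128$ times the Schwarzschild value \cite{G24}. We follow the usual practice, also adopted in Ref.~\cite{Wang}, of identifying $f_{\rm SP}$ with the ratio $f$. Result 2 then gives, at $1\sigma$,
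\begin{equation}
-4.3\times10^{-4}\le k/\mu\le1.4\times10^{-4}.\label{final}
\end{equation}
In this range $M$ and $\mu$ differ by less than $0.4\%$. Table~\ref{tab} compares our limits with the earlier ones. The older value $f_{\rm SP}=1.10\pm0.19$ \cite{G20}, from which Ref.~\cite{Wang} inferred $k<0.18M$, gives $-2.3\times10^{-4}\le\kappa\le5.7\times10^{-4}$.

\begin{table*}[t]
\caption{Limits on $k$ in units of the measured mass. The earlier works assume $k\ge0$ and identify that mass with $M$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
Source&Method&$1\sigma$&$2\sigma$\\\hline
M87*&Shadow \cite{AAG}&$<0.0792$&$<0.3349$\\
M87*&Shadow, this work&$[-0.045,\,0.074]$&$[-0.085,\,0.13]$\\
Sgr A*&Shadow \cite{AAG}&$<0.0507$ to $0.0611$&$<0.1282$ to $0.1489$\\
Sgr A*&S2, no spin \cite{Wang}&$<0.18$&\\
Sgr A*&S2, any spin, this work&$[-4.3,\,1.4]\times10^{-4}$&$[-6.6,\,3.6]\times10^{-4}$
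\end{tabular}
\end{ruledtabular}
\end{table*}

Result 2 is a statement about geodesics. Its conversion into Eq.~(\ref{final}) depends on three observational points.

First, $f_{\rm SP}$ is fitted with a post-Newtonian template, and we have not refitted the astrometry with PFDM orbits. There is evidence that it tracks the net precession. For a mass $M_c=10^3M_\odot$ distributed as $r^{-2}$ inside the apocentre, Eq.~(\ref{A}) gives $A=-2\pi M_c(1-e)/[\mu s(1+s)]$, or $f\simeq0.93$. Fits to mock orbits in such a cluster return a mean $f_{\rm SP}=0.94$ \cite{G24}. Even the crude input $0\le f\le2$ gives $|\kappa|<1.9\times10^{-3}$, over 25 times below the shadow limit.

Second, the observed in-plane precession includes the projected drift of the node. At leading order this lowers the largest spin term from $12\pi\epsilon\alpha$ to $8\pi\epsilon\alpha$ \cite{G24}, which is within the allowance in Result 1.

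Third, like Ref.~\cite{AAG}, we have taken PFDM to be the only extended matter. A stellar cusp gives a retrograde precession and could hide a positive $k$. By Eq.~(\ref{A}), a spherical mass $M_c$ between the apsides, of any profile, lowers $A$ by at most $2M_c/e\mu$. This offsets at most $k=1.07M_c$. The predicted cusp has $M_c\simeq1200M_\odot$ \cite{G24}, which would raise the upper limit in Eq.~(\ref{final}) to about $4.4\times10^{-4}$.

Equation~(\ref{final}) also restricts the shadow. For $k\ge0$, Eqs.~(\ref{M1}) and (\ref{M2}) give $M_1\le\mu(1+3.9\kappa)$ and $M_2\ge\mu$ in Eq.~(\ref{plus}), with $q\le1+\kappa$. For $k<0$ we may take $M_3=\mu$ in Eq.~(\ref{minus}). In that case Eq.~(\ref{hor}) gives $r_+\ge|k|/2$, so $M_1\ge0.99\mu$ by Eq.~(\ref{run}). Then $r_+\ge0.99\mu$, and so $M_1\ge\mu(1-3.9|\kappa|)$. Thus the shadow of Sgr A* contains a Kerr shadow of mass at least $0.9983\mu$, and lies inside one of mass at most $1.0006\mu$.

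A similar conclusion holds for the mass function of any halo no steeper than $r^{-3}$. Suppose that $|a|\le1.1\mu$, that $|W_0|\le0.03$ (a potential offset up to about $6\times10^{-6}$), and that $\mathcal M$ changes by less than $0.008\mu$ between the apsides. Then $d\le1/200$ by Eq.~(\ref{d}). With $|f-1|\le0.21$, Result 1 gives
\[
0.982\,|\kappa_A|\le1.702\times10^{-3}\,(0.21+0.053),
\]
so $|\kappa_A|<4.6\times10^{-4}$. Result 3 now gives
\[
|m(r)-\mu|<0.002\mu
\]
at every radius between $\mu$ and $10\mu$ outside the horizon.

\section{Conclusion}\label{sec:end}
The logarithm in the PFDM metric changes the force law at Newtonian order, and its contribution to the precession does not fall with the size of the orbit. We have proved an estimate of this effect that holds for every spin and orbital inclination. With the published precession of S2, it lowers the upper limit on $k$ for Sgr A* from about $5\times10^{-2}$ to $1.4\times10^{-4}$ of the mass, and it supplies a lower limit of the same order. Within this range PFDM changes the shadow by less than $0.2\%$ in equivalent mass, compared with a present measurement error of about $10\%$.

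For M87* we have recalibrated the shadow test to the mass that the stars measure. This reverses the sign of the effect and gives two-sided limits, with an upper limit at $2\sigma$ that is less than half the earlier one.

Among Kerr-like metrics whose halo is no steeper than $r^{-3}$, PFDM produces the largest change of the inner mass function for a given first-order precession. Under the assumptions of Section~\ref{sec:data}, every such halo leaves the mass function near the photon region of Sgr A* constant to $0.2\%$. A direct fit of PFDM orbits to the multi-star astrometry would remove the dependence on the $f_{\rm SP}$ template and could tighten these limits further.

\end{document}
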